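\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\oR}{\overline{R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\nklt}{Nklt}
\DeclareMathOperator{\pnklt}{pNklt}
\newcommand{\espnklt}{\epsilon\text{-}\mathrm{spNklt}}

\title[Potentially non-klt locus via vanishing]{Potentially non-klt locus via Kawamata--Viehweg vanishing}
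\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Choi and Park that, for a pair with big anticanonical divisor, the potentially non-klt locus is the non-klt locus of a single anticanonical boundary. Their characterization of varieties of Fano type and their theorem on rational connectedness follow. The proof consists of a dimension count, Kawamata--Viehweg vanishing, a Newton polygon, and Dirichlet's approximation theorem. It uses neither the minimal model program, nor complements, nor any case of the Jonsson--Musta\c{t}\u{a} conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A variety of Fano type has big anticanonical divisor, but bigness alone is far from sufficient, since all pluri-anticanonical divisors may be very singular. On a smooth surface this defect is visible in the negative part of the Zariski decomposition. In higher dimensions one has to inspect the negative parts on all birational models at once, and Choi and Park \cite{CP} introduced potentially klt pairs for this purpose. Our aim is to prove their main results with textbook tools.

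The ground field $k$ is algebraically closed of characteristic zero. For a prime divisor $E$ over $X$, the symbols $A_{X,\Delta}(E)$ and $\sigma_E(L)$ denote the log discrepancy and the asymptotic order of vanishing (see Section \ref{sec-prelim}).

\begin{definition}[cf. {\cite[Definition 1.1]{CP}}]
Let $(X,\Delta)$ be a pair and $L$ a pseudoeffective $\R$-Cartier divisor. For $\epsilon>0$, put
$$
\espnklt(X,\Delta,L):=\bigcup\big\{\Cent_XE \;\big|\; A_{X,\Delta}(E)-\sigma_E(L)\leq\epsilon\big\}.
$$
The intersection of these sets over all $\epsilon>0$ is the \emph{potentially non-klt locus} $\pnklt(X,\Delta,L)$. When $L=-(K_X+\Delta)$, we omit $L$ from the notation, and $(X,\Delta)$ is \emph{potentially klt} if $\inf_E\{A_{X,\Delta}(E)-\sigma_E(L)\}>0$.
\end{definition}

The first result is the characterization of Fano type varieties \cite[Theorem 1.2]{CP}.

\begin{theorem}[=Theorem \ref{thrm-FT}]\label{main1}
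For a smooth projective variety $X$, the following are equivalent:
\begin{enumerate}
\item[$(1)$] $X$ is of Fano type.
\item[$(2)$] $-K_X$ is big, and $(X,N)$ is potentially klt for the negative part $N$ of the divisorial Zariski decomposition of $-K_X$.
\end{enumerate}
\end{theorem}

The second concerns rational connectedness \cite[Theorem 1.3]{CP}.

\begin{theorem}[=Theorem \ref{thrm-RC}]\label{main2}
Let $(X,\Delta)$ be a pair with $-(K_X+\Delta)$ pseudoeffective.
\begin{enumerate}
\item[$(1)$] When $-(K_X+\Delta)$ is big, $X$ is rationally connected modulo $\pnklt(X,\Delta)$.
\item[$(2)$] When $\Delta\neq0$, $X$ is rationally connected modulo $\pnklt(X,\Delta)$, or else modulo each irreducible component of $\Delta$.
\end{enumerate}
\end{theorem}

Both are quick consequences of the next statement \cite[Proposition 1.4]{CP}, which holds all of the difficulty.

\begin{proposition}[=Proposition \ref{prop-big} and Corollary \ref{cor-pseff}]\label{main-ingredient}
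Let $(X,\Delta)$ be a pair and $L=-(K_X+\Delta)$.
\begin{enumerate}
\item[$(1)$] If $L$ is big, some effective $D\sim_\Q L$ satisfies $\nklt(X,\Delta+D)=\pnklt(X,\Delta)$.
\item[$(2)$] If $L$ is pseudoeffective and $H$ is an ample $\R$-divisor, some effective $D\sim_\Q L+H$ satisfies $\nklt(X,\Delta+D)\subseteq\pnklt(X,\Delta)$.
\end{enumerate}
\end{proposition}

The obstacle is the following. The system $|mL|$ computes $\sigma_E(L)$ up to an error $\frac1m\ord_EG$, where $G$ is a fixed divisor (Lemma \ref{lem-approx}). However, the non-klt places $E$ of $\frac1m|mL|$ change with $m$, and $\ord_EG$ has no evident bound. The argument in \cite[Proposition 4.4]{CP} appeals to a bound on the multiplicities of the pull back of $G$ which is independent of the resolution, whereas these multiplicities grow under blow-ups.

Choi, Jang and Kim \cite[Theorem 1.1]{CJK} replaced that argument when the locus is empty and $L$ is a $\Q$-divisor, which suffices for Theorem \ref{main1}. Their proof rests on the valuation theory of \cite{JM} and on Xu's theorem \cite{X} that the log canonical threshold of a graded sequence is computed by a quasi-monomial valuation. Xu's proof uses the minimal model program and the boundedness of complements \cite{B1}. A recent proof of the full Jonsson--Musta\c{t}\u{a} conjecture \cite{BGMSYZ} uses instead Zhou valuations, strong openness, Skoda's $L^2$ division theorem, and a count in the value semigroup. One could also approach Theorem \ref{main1} through Birkar's lower bound for thresholds of $\epsilon$-lc pairs of bounded degree \cite{B2}. Bounds of that kind are obtained in \cite{J} and \cite{BDY} by an induction on the dimension, through surface estimates, contact orders of roots, and coefficient ideals.

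Our proof treats one linear system $|mL|$ at a time and has two steps.
\begin{enumerate}
\item A suitable non-klt place $E$ is monomial with respect to $n=\dim X$ rational functions whose degrees are bounded independently of $m$ (Proposition \ref{prop-key}). This comes from Kawamata--Viehweg vanishing on the deformation to the normal cone of $E$.
\item Dirichlet's theorem replaces the weights of $E$ by bounded integers. The new weights give a divisor $F$ for which $\ord_FG$ is bounded, and a Newton polygon shows that $F$ is almost a non-klt place.
\end{enumerate}
No limit of valuations, bounded family, or analytic input occurs. Real coefficients and nonempty loci are handled by the same argument. The proof takes more space than a deduction from one of the theorems above, and the simplification is that it replaces the proof of that theorem as well.

Several of the ideas are borrowed. Making a valuation toric by a map of bounded degree to $\PP^n$ is Birkar's strategy in \cite{B2}, where the map comes from a complement. Our contribution is the direct construction of such a map in Proposition \ref{prop-key}. Its proof uses the Hilbert polynomial argument of Shokurov and Koll\'ar (see \cite{K2}), and the count in \cite{BGMSYZ} serves a similar purpose to ours. Diophantine approximation of valuations is a familiar device (see e.g., \cite{LX}). The largest value among the extensions of a valuation is read off from a characteristic polynomial in \cite{BDY}, as in our Lemma \ref{lem-monomial}. The deductions of Theorems \ref{main1} and \ref{main2} from Proposition \ref{main-ingredient} follow the lines of \cite{CP}, \cite{Z} and \cite{BP}.

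Section \ref{sec-prelim} contains notation and two standard lemmas. The two steps above are carried out in Sections \ref{sec-key} and \ref{sec-locus}. We derive Theorem \ref{main1} in Section \ref{sec-FT} and Theorem \ref{main2} in Section \ref{sec-RC}.

\section{Preliminaries}\label{sec-prelim}
In this section, we fix notation and state the results that we quote. Those published over $\mathbb C$ hold over $k$ by the Lefschetz principle. Throughout, $X$ is a normal projective variety of dimension $n\geq1$, and resolutions are projective. Sections of $\mc O_X(D)$ are regarded as rational functions.

\subsection{Pairs and vanishing}
In a \emph{pair} $(X,\Delta)$, the $\R$-divisor $\Delta$ is effective and $K_X+\Delta$ is $\R$-Cartier. If $E$ is a prime divisor on a resolution $\mu:Y\to X$ and $K_Y+\Delta_Y=\mu^*(K_X+\Delta)$, then $A_{X,\Delta}(E):=1-\mult_E\Delta_Y$. We call $E$ a \emph{non-klt place} if $A_{X,\Delta}(E)\leq0$. The centers of the non-klt places fill up a closed set $\nklt(X,\Delta)$. The divisors whose centers are not contained in this set have log discrepancies bounded below by a positive constant, as one sees on a log resolution \cite[Corollary 2.31]{KM}. The variety $X$ is \emph{of Fano type} if some klt pair $(X,\Delta)$ has $-(K_X+\Delta)$ ample.

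We use Kawamata--Viehweg vanishing in the following form \cite[Theorem 9.1.18]{L}. Let $Y$ be smooth and projective, $D$ an integral divisor, and $\Gamma$ a $\Q$-divisor with snc support and coefficients in $[0,1)$. If $D-(K_Y+\Gamma)$ is nef and big, then $H^i(Y,D)=0$ for $i>0$. We also recall that, on a smooth $n$-fold, the multiplier ideal of an effective $\Q$-divisor vanishes at each point of multiplicity at least $n$ \cite[Proposition 9.3.2]{L}.

\subsection{Asymptotic orders}
For a big $\R$-Cartier divisor $L$, put
$$
\sigma_E(L):=\inf\{\ord_ED\mid L\equiv D\geq0\}.
$$
For a pseudoeffective $L$, put $\sigma_E(L):=\lim_{\eta\to0+}\sigma_E(L+\eta H)$ with $H$ ample. These numbers are invariant under birational pull back, and they do not increase when an ample divisor is added. For a big $\Q$-Cartier divisor, $\equiv$ may be replaced by $\sim_\Q$ (see \cite[Chapter III]{Na}). If $X$ is $\Q$-factorial, the \emph{divisorial Zariski decomposition} is $L=P+N$, where $N=\sum_{E\subset X}\sigma_E(L)E$.

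Now fix a big $\R$-Cartier divisor $L$. For $m\gg0$, put
$$
W_m:=H^0(X,\lfloor mL\rfloor),\qquad
\sigma_{E,m}:=\min_{0\neq s\in W_m}\ord_E\Big(L+\frac1m\dv s\Big).
$$
The following is the version for $\R$-divisors of \cite[Theorem 11.2.21]{L}.

\begin{lemma}\label{lem-approx}
There is an effective Cartier divisor $G$ on $X$ such that
$$
\sigma_{E,m}\leq\sigma_E(L)+\frac1m\ord_EG
$$
for all $m\gg0$, simultaneously for all prime divisors $E$ over $X$.
\end{lemma}

\begin{proof}
Passing to a resolution does not change $W_m$, and any divisor on the resolution is bounded above by the pull back of an effective Cartier divisor. Thus we may assume that $X$ is smooth. Take a very ample $H$ such that $H-\{jL\}$ is ample for all $j\geq1$. Then $L_j:=\lfloor jL\rfloor+H$ is big and $\sigma_E(L_j)\leq j\sigma_E(L)$.

We need two properties of the asymptotic multiplier ideal $\mc J_j:=\mc J(\|L_j\|)$ \cite[11.1.8, 11.2.4, 11.2.13]{L}. First, $\mc J_j^p$ contains the base ideal of $|pL_j|$ for all $p\geq1$, so $\ord_E\mc J_j\leq\sigma_E(L_j)$. Second, $\mc O_X(K_X+(n+1)H+L_j)\otimes\mc J_j$ is globally generated. Hence, given $E$, some $D\in|\lfloor jL\rfloor+K_X+(n+2)H|$ has $\ord_ED\leq j\sigma_E(L)$.

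Fix $m_0>0$ and $G_0\in|\lfloor m_0L\rfloor-K_X-(n+2)H|$. For $m=j+m_0$, the effective divisor $D+G_0+\{jL\}+\{m_0L\}$ differs from $mL$ by a principal divisor. Thus $G:=G_0+2\Supp L$ works.
\end{proof}

\subsection{Monomial valuations}\label{subsec-monomial}
Fix an effective very ample divisor $H$ on $X$, and put $R_d:=H^0(X,dH)$. The degree of a divisor $D$ is $\deg D:=D\cdot H^{n-1}$. The degree $\deg b$ of a nonzero rational function $b$ is the degree of its divisor of poles.

Let $f_1,\ldots,f_n\in R_d$ be algebraically independent. Each $\alpha\in\R^n$ defines a \emph{monomial valuation} $v_\alpha$ of $k(f):=k(f_1,\ldots,f_n)$ by
$$
v_\alpha\Big(\sum c_uf^u\Big):=\min\{\langle\alpha,u\rangle\mid c_u\neq0\}.
$$
Its extensions to $k(X)$ form a nonempty finite set $\Val(\alpha)$. We write $|\alpha|:=\max_i|\alpha_i|$ and
$$
\theta:=\frac{df_1}{f_1}\wedge\cdots\wedge\frac{df_n}{f_n}.
$$

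\begin{lemma}\label{lem-monomial}
In this setting, the following hold.
\begin{enumerate}
\item[$(1)$] Given $b\in k(X)^*$, $\alpha,\beta\in\R^n$ and $v\in\Val(\alpha)$, there is $w\in\Val(\beta)$ with
$$
w(b)\geq v(b)-2d^{n-1}\deg(b)\,|\alpha-\beta|.
$$
In particular, taking $\beta=0$, we get $v(b)\leq2d^{n-1}\deg(b)\,|\alpha|$.
\item[$(2)$] If $0\neq\beta\in\Z^n$ and $w\in\Val(\beta)$, then $w=q\ord_F$, where $q\geq1/(d^nH^n)$ and $F$ is a prime divisor over $X$ along which $\theta$ has a simple pole.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi=\sum_ja_j(y_1,\ldots,y_n)z^j$ be the irreducible polynomial with $\Psi(f,b)=0$. Take a resolution of $X$ on which $f$ and $b$ define morphisms to $\PP^n$ and $\PP^1$. Let $M_1,M_2$ be the pull backs of the hyperplanes at infinity. They are nef, and $M_1$ is bounded above by the pull back of $dH$. The image in $\PP^n\times\PP^1$ is the hypersurface defined by $\Psi$, so
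$$
\deg a_j\leq M_1^{n-1}\cdot M_2\leq d^{n-1}\deg b,\qquad [k(X):k(f)]=M_1^n\leq d^nH^n,
$$
where $\deg a_j$ is the degree as a polynomial.

(1) Extend $v_\alpha$ to an algebraic closure of $k(f)$. The numbers $v(b)$ with $v\in\Val(\alpha)$ are the values of the roots of $\Psi(f,z)$. By the Newton polygon, the largest is
$$
\max_{j\geq1,\ a_j\neq0}\frac{v_\alpha(a_0(f))-v_\alpha(a_j(f))}{j}.
$$
Each function $\alpha\mapsto v_\alpha(a_j(f))$ is Lipschitz with constant $\deg a_j$. Hence this maximum is Lipschitz with constant $2d^{n-1}\deg b$, which proves (1).

(2) The valuation $v_\beta$ is a positive integer multiple of $\ord_{F_0}$ for a boundary divisor $F_0$ of a toric model of $k(f)$, and $\theta$ has a simple pole along $F_0$. Normalize this model in $k(X)$. The extensions of $\ord_{F_0}$ are the valuations $\frac1e\ord_F$, where $F$ lies over $F_0$ with ramification index $e\leq d^nH^n$. The Hurwitz formula gives $1+\ord_F\theta=e(1+\ord_{F_0}\theta)=0$.
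\end{proof}

\section{Log canonical places of bounded degree}\label{sec-key}
In this section, we show that an lc place of a pair of bounded degree is monomial in functions of bounded degree. We keep the notation $H$ and $R_d$ of Subsection \ref{subsec-monomial}.

\begin{proposition}\label{prop-key}
There is an integer $d$, depending only on $X$ and $H$, with the following property. Let $\mu:Y\to X$ be a resolution, $B$ an $\R$-divisor on $Y$ with snc support, and $E$ a component of $B$ with $V:=\mu(E)\not\subseteq\Supp H$. Assume that
\begin{enumerate}
\item[(a)] $\mu_*B\geq0$, and $\mu^*H-(K_Y+B)$ is ample;
\item[(b)] $E$ has coefficient $1$, and every component of $B$ whose image contains $V$ has coefficient at most $1$.
\end{enumerate}
Then there are algebraically independent $f_1,\ldots,f_n\in R_d$ such that $\ord_E$ restricts to a monomial valuation $v_\alpha$ of $k(f)$ with $\alpha_i=0$ for $i\leq\dim V$.
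\end{proposition}

The idea is as follows. If the initial forms of high degree depended on fewer than $n$ variables, one of them would be very singular at many prescribed points. Vanishing would then produce an initial form of low degree which is zero at all of these points, and this is impossible if there are enough points.

\begin{proof}
\emph{Step 1. Deformation to the normal cone.}
Let $t$ be the coordinate on $\PP^1$. Let $\pi:T\to Y\times\PP^1$ be the blow-up of $E\times\{0\}$, with exceptional divisor $S$, and let $p:T\to X$ be the projection. Then $\dim S=n$, $p(S)=V$, and
$$
\pi^*(K_{Y\times\PP^1}+B\times\PP^1+Y\times\{0\})=K_T+S+\Theta_0,
$$
where $S$ is not a component of $\Theta_0$ and $S+\Theta_0$ has snc support. By (a), the divisor $p^*H-(K_T+S+\Theta_0)$ is the pull back of an ample divisor on $Y\times\PP^1$.

Let $C$ be the sum of the components of $B\times\PP^1+Y\times\{0\}$ with coefficient $1$. Its strict transform is $\pi^*C-2S$, which is $\pi$-ample. Subtract a small positive multiple of this strict transform from $\Theta_0$, and then raise the coefficients very slightly to rational numbers. We obtain a $\Q$-divisor $\Theta$ such that
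\begin{enumerate}
\item[(i)] $p^*H-(K_T+S+\Theta)$ is ample;
\item[(ii)] the components of $\Theta$ whose images in $X$ contain $V$ have coefficients less than $1$;
\item[(iii)] the push forward of $\Theta$ to $X\times\PP^1$ is effective.
\end{enumerate}

\emph{Step 2. Initial forms.}
If $z$ is a local equation of $E$, then $k(S)=k(E)(z/t)$, and $\ord_S(\sum f_jt^j)=\min_j(\ord_Ef_j+j)$ for $f_j\in k(X)$. For $f\in k(X)^*$ with $\ord_Ef=j$, define its \emph{initial form} by
$$
\bar f:=(t^{-j}f)|_S=(f/z^j)|_E\cdot(z/t)^j\in k(S).
$$
For $d\geq1$, let $\oR_d$ be the linear span of the initial forms of the nonzero elements of $R_d$. It is the associated graded space of $R_d$ for the filtration by $\ord_E$. Hence
\begin{equation}\label{eq-Rbar}
\dim\oR_d=\dim R_d,\qquad \oR_d=\{u|_S\mid u\in R_d[t,t^{-1}],\ \ord_Su\geq0\}.
\end{equation}
Let $r(d)\leq n$ be the transcendence degree of the field $k(\oR_d)\subseteq k(S)$. It is nondecreasing in $d$.

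It suffices to find $d$, depending only on $X$ and $H$, with $r(d)=n$. Indeed, choose $f_1,\ldots,f_{\dim V}\in R_1$ which restrict to a transcendence basis of $k(V)$. They have order $0$ along $E$, and their initial forms are algebraically independent. Complete them to $f_1,\ldots,f_n\in R_d$ with algebraically independent initial forms. The terms of lowest weight of a polynomial in the $f_i$ then cannot cancel, so the $f_i$ are as required.

Given any $d\geq1$, put
$$
c:=(n+1)(d+1)+1,\qquad h:=\dim R_c,
$$
and choose $e\geq c$ with $\dim R_e>h(ne)^{n-1}$. This is possible since $\dim R_e$ grows like $e^n$, and $e$ depends only on $X$, $H$ and $d$. We will show that
\begin{equation}\label{eq-claim}
r(d)<n\quad\Longrightarrow\quad r(e)>r(d).
\end{equation}
Applying this $n$ times, starting with $d=1$, proves the proposition. So suppose, for a contradiction, that $r(d)=r(e)=r<n$.

\emph{Step 3. A very singular initial form.}
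By \eqref{eq-Rbar}, there is a finite dimensional space $\Lambda\subseteq R_d[t,t^{-1}]$ of functions regular at the generic point of $S$ such that $1\in\Lambda$ and $\Lambda|_S=\oR_d$. Choose a dense open set $S^\circ\subseteq S$ with the following properties: it is disjoint from $\Supp\Theta\cup\Supp p^*H$; the elements of $\Lambda$ are regular near it; and $\oR_e$ defines a morphism from $S^\circ$ to the smooth locus of the $r$-dimensional variety $\Spec k[\oR_e]$.

Since $\dim\oR_c=h$, we can choose $x_1,\ldots,x_h\in S^\circ$ so that
\begin{equation}\label{eq-points}
\text{no nonzero element of $\oR_c$ vanishes at all of $x_1,\ldots,x_h$.}
\end{equation}
Vanishing to order $ne$ at a smooth point of $\Spec k[\oR_e]$ imposes at most $(ne)^r\leq(ne)^{n-1}$ linear conditions. By the choice of $e$, there is $0\neq g\in\oR_e$ with
\begin{equation}\label{eq-mult}
\mult_{x_i}g\geq ne\qquad(1\leq i\leq h).
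\end{equation}
Note that $g$ is algebraic over $k(\oR_d)$, because $r(d)=r(e)$. Write $g=u|_S$ with $u\in R_e[t,t^{-1}]$ and $\ord_Su=0$.

\emph{Step 4. Vanishing and nonvanishing.}
Let $\nu:T'\to T$ be a log resolution of $S+\Theta$, $\dv u$ and $\Lambda$. Let $S'$ be the strict transform of $S$, and put $H':=\nu^*p^*H$. The space $\Lambda$ generates $\mc O_{T'}(M)$ for a base point free effective divisor $M$ disjoint from $\nu^{-1}(S^\circ)$. Define $\Theta'$ by $K_{T'}+S'+\Theta'=\nu^*(K_T+S+\Theta)$, and put
$$
\Gamma:=\Theta'+\frac1e\dv u,\qquad D_\ell:=\ell(H'+M)-\lfloor\Gamma\rfloor\quad(\ell\geq1).
$$
Neither $\Gamma$ nor $D_\ell$ has $S'$ as a component. By (i), the divisor
$$
D_\ell-(K_{T'}+S'+\{\Gamma\})\sim_\Q\nu^*\big(p^*H-(K_T+S+\Theta)\big)+(\ell-1)H'+\ell M
$$
is nef and big, and so is its restriction to $S'$. Kawamata--Viehweg vanishing gives
$$
H^1(T',D_\ell-S')=0,\qquad H^i(S',D_\ell|_{S'})=0\quad(i>0).
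$$
Thus every section of $D_\ell|_{S'}$ extends to $T'$, and $h^0(S',D_\ell|_{S'})$ is a polynomial in $\ell\geq1$ of degree at most $n$.

We check that this polynomial is not zero. Let $(g)_0$ be the divisor of zeros of $g$ on $S'$. By the snc condition, rounding commutes with restriction to $S'$, so
$$
\lfloor\Gamma\rfloor|_{S'}=\Big\lfloor\Theta'|_{S'}+\frac1e\dv g\Big\rfloor\leq\lfloor\Theta'|_{S'}\rfloor+(g)_0.
$$
By (ii), the snc divisor $\Theta|_S$ has coefficients less than $1$ over a dense open subset of $V$. The same is then true of its crepant pull back $\Theta'|_{S'}$. Hence no component of $\lfloor\Theta'|_{S'}\rfloor$ with positive coefficient dominates $V$. As $H|_V$ is ample, $\ell H'|_{S'}-\lfloor\Theta'|_{S'}\rfloor$ has a nonzero section for $\ell\gg0$.

Next, $M|_{S'}$ is the pull back of a hyperplane under the morphism defined by $\Lambda$, and the image of $S'$ has function field $k(\oR_d)$. No component of $(g)_0$ dominates this image, since a valuation which is trivial on $k(\oR_d)$ takes the value $0$ on the algebraic element $g$. Hence $\ell M|_{S'}-(g)_0$ has a nonzero section for $\ell\gg0$. The product of the two sections is a nonzero section of $D_\ell|_{S'}$.

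A nonzero polynomial of degree at most $n$ has at most $n$ roots. Therefore, for some $1\leq\ell\leq n+1$, there is $s\in H^0(T',D_\ell)$ with $s|_S\neq0$.

\emph{Step 5. The contradiction.}
Push divisors forward to $X\times\PP^1$ and restrict them to $X\times\mathbb G_m$. There we have $M\leq dH$, and $\Gamma\geq-H$ by (iii) and $u\in R_e[t,t^{-1}]$. Hence $D_\ell\leq(\ell(d+1)+1)H\leq cH$. It follows that $s\in R_c[t,t^{-1}]$, so $s|_S\in\oR_c$ by \eqref{eq-Rbar}.

On the other hand, over $S^\circ$ we have $D_\ell|_{S'}=K_{S'/S}-\lfloor\frac1e\dv g\rfloor$. Thus $s|_{S^\circ}$ is a section of the multiplier ideal $\mc J(S^\circ,\frac1e\dv g)$. By \eqref{eq-mult}, it vanishes at every $x_i$. This contradicts \eqref{eq-points} and proves \eqref{eq-claim}.
\end{proof}

\section{Potentially non-klt locus}\label{sec-locus}
In this section, we prove Proposition \ref{main-ingredient} for an arbitrary divisor $L$. For a valuation $w$ and a nonzero finite dimensional space $W$ of rational functions, we write $w(W):=\min_{0\neq b\in W}w(b)$.

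\begin{proposition}\label{prop-big}
Let $(X,\Delta)$ be a pair and $L$ a big $\R$-Cartier divisor. There is an effective $\R$-Cartier divisor $D\sim_\Q L$ such that
$$
\nklt(X,\Delta+D)=\espnklt(X,\Delta,L)=\pnklt(X,\Delta,L)
$$
for all sufficiently small $\epsilon>0$.
\end{proposition}

\begin{proof}
We abbreviate $A_{X,\Delta}$ to $A$, and use $W_m$, $\sigma_{E,m}$ and $G$ from Lemma \ref{lem-approx}.

\emph{Step 1. The choice of $D$.}
For $m\gg0$, let $Z_m$ be the union of the centers of all $E$ with $A(E)\leq\sigma_{E,m}$. On a log resolution $\mu:Y\to X$ of $\Delta$, $L$ and $W_m$, write
\begin{equation}\label{eq-resolution}
K_Y+\Delta_Y=\mu^*(K_X+\Delta),\qquad\mu^*L=\frac1mM+\Phi,
\end{equation}
where $W_m$ generates $\mc O_Y(M)$. Then $M$ is base point free, $\Phi\geq0$, and $\ord_E\Phi=\sigma_{E,m}$ for all $E$ over $X$. So $Z_m$ is the image of the components of $\Delta_Y+\Phi$ with coefficient at least $1$. By Bertini's theorem, $Z_m=\nklt(X,\Delta+L+\frac1m\dv s)$ for a general $s\in W_m$.

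The sets $Z_m$ are closed and satisfy $Z_{mm'}\subseteq Z_m$. Hence $Z_m$ equals a fixed set $Z$ for all sufficiently divisible $m$. Fix an effective $D\sim_\Q L$ with $\nklt(X,\Delta+D)=Z$. Since $\sigma_F(L)\leq\ord_FD$, there is $\epsilon_0>0$ such that
\begin{equation}\label{eq-outside}
A(F)-\sigma_F(L)\geq A_{X,\Delta+D}(F)\geq\epsilon_0\quad\text{whenever }\Cent_XF\not\subseteq Z.
\end{equation}
Let $0<\epsilon<\epsilon_0$, so that $\espnklt(X,\Delta,L)\subseteq Z$. It remains to find, for each irreducible component $V$ of $Z$, a prime divisor $F$ over $X$ with
\begin{equation}\label{eq-goal}
\Cent_XF=V,\qquad A(F)-\sigma_F(L)\leq\epsilon.
\end{equation}
If $V\subseteq\nklt(X,\Delta)$, then a non-klt place of $(X,\Delta)$ does this. So we assume that $(X,\Delta)$ is klt at the generic point of $V$.

We fix the following data once and for all.
\begin{itemize}
\item A rational $n$-form $\omega\neq0$. We take $K_X=\dv\omega$.
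\item An effective very ample divisor $H$ not containing $V$ such that $\frac12H-(K_X+\Delta+\tau L)$ is ample for all $\tau\in[0,1]$, and the integer $d$ of Proposition \ref{prop-key}.
\item An affine open set $U\subseteq X\setminus\Supp H$ with $\emptyset\neq U\cap Z\subseteq V$, so small that $K_X+\Delta+L=\sum_ir_i\dv\varphi_i$ on $U$ for some $r_i\in\R$ and nonzero $\varphi_i\in\mc O(U)$.
\item Finitely many nonzero generators $y_j$ of the $k$-algebra $\mc O(U)$, and a nonzero $\gamma\in\mc O(U)$ with $\dv\gamma\geq G+\sum_i\dv\varphi_i$ on $U$.
\end{itemize}
The constants $C_0$ and $C$ below depend only on these data and on $(X,\Delta,L)$. Let $Q\geq2$ be an integer, and let $m$ be sufficiently divisible. Both will be chosen at the end.

\emph{Step 2. A monomial non-klt place.}
Choose $\mu$ in \eqref{eq-resolution} together with an effective divisor $\Xi$ such that $\frac12\mu^*H-\kappa\Xi$ is ample for all small $\kappa>0$, and $\Delta_Y$, $\Phi$, $\Xi$ are supported on one snc divisor \cite[Proposition 2.61]{KM}. Put $B_\tau:=\Delta_Y+\tau\Phi+\kappa\Xi$ for $\tau\in[0,1]$. Then $\mu_*B_\tau\geq0$, and
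$$
\mu^*H-(K_Y+B_\tau)=\mu^*\Big(\frac12H-(K_X+\Delta+\tau L)\Big)+\frac\tau mM+\Big(\frac12\mu^*H-\kappa\Xi\Big)
$$
is ample. Take $\kappa$ so small that those coefficients of $\Delta_Y$ and of $\Delta_Y+\Phi$ which are less than $1$ remain so after adding $\kappa\Xi$.

Consider the prime divisors on $Y$ whose images contain $V$. All of them have coefficient less than $1$ in $B_0$, and one of them has coefficient at least $1$ in $B_1$. Let $\tau$ be the first value at which one of them, say $E$, reaches coefficient $1$. By the choice of $\kappa$, its coefficient in $\Delta_Y+\Phi$ is at least $1$, that is,
\begin{equation}\label{eq-E}
A(E)\leq\sigma_{E,m}.
\end{equation}
In particular $V\subseteq\mu(E)\subseteq Z$, so $\mu(E)=V$. Proposition \ref{prop-key}, applied to $B_\tau$, gives $f_1,\ldots,f_n\in R_d$ and $\alpha\in\Z^n$ with $\ord_E\in\Val(\alpha)$ and $\alpha_i=0$ for $i\leq\dim V$. We have $\alpha\neq0$, since $k(X)$ is algebraic over $k(f)$.

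\emph{Step 3. Discrepancies as orders of functions.}
Write $\theta=\rho\omega$ with $\rho\in k(X)^*$, and put
$$
W':=\rho^m\cdot\prod_i\varphi_i^{\lceil mr_i\rceil}\cdot W_m.
$$
Let $F$ be a prime divisor over $X$ whose center meets $U$ and along which $\theta$ has a simple pole. Computing canonical divisors with $\theta$, we find $A(F)=-\ord_F(\dv\rho+K_X+\Delta)$. Therefore
$$
m\big(\sigma_{F,m}-A(F)\big)=\ord_F(\rho^mW_m)+\sum_imr_i\ord_F\varphi_i.
$$
Rounding up the numbers $mr_i$ and using Lemma \ref{lem-approx}, we get
\begin{equation}\label{eq-sandwich}
m\big(\sigma_{F,m}-A(F)\big)\leq\ord_F(W')\leq m\big(\sigma_F(L)-A(F)\big)+\ord_F\gamma.
\end{equation}
By Lemma \ref{lem-monomial} (2), this applies to $F=E$. Let $W$ be the span of $W'$ and the functions $y_j^m$. Then \eqref{eq-E} and \eqref{eq-sandwich} give
$$
\ord_E(W)\geq0.
$$
The poles of $\theta$ on $X$ are simple and lie among the zeros and poles of the $f_i$, which have total degree at most $2ndH^n$. So $\deg\rho$ is bounded independently of $m$. By the definition of $W$, there is a constant $C_0$ with $\deg b\leq C_0m$ for all $0\neq b\in W$.

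\emph{Step 4. Approximation of the weights.}
By Dirichlet's theorem, there are an integer $1\leq\lambda\leq Q^n$ and $\beta\in\Z^n$ with
$$
\Big|\frac{\lambda}{|\alpha|}\alpha-\beta\Big|\leq\frac1Q.
$$
As $Q\geq2$, we have $1\leq|\beta|\leq Q^n$, and $\beta_i=0$ for $i\leq\dim V$.

Since $\Val(\beta)$ is finite, a general $b\in W$ satisfies $w(b)=w(W)$ for all $w\in\Val(\beta)$. Apply Lemma \ref{lem-monomial} (1) to $b$ and $v=\frac\lambda{|\alpha|}\ord_E$, noting that $v(b)\geq0$. We obtain $w\in\Val(\beta)$ with $w(W)\geq-2d^{n-1}C_0m/Q$. The same lemma gives $w(\gamma)\leq2d^{n-1}\deg(\gamma)Q^n$. Write $w=q\ord_F$ as in Lemma \ref{lem-monomial} (2). Since $q\geq1/(d^nH^n)$, there is a constant $C$, independent of $m$ and $Q$, such that
\begin{equation}\label{eq-F}
\ord_F(W)\geq-\frac{Cm}Q,\qquad\ord_F\gamma\leq CQ^n.
\end{equation}

Take $Q>C$. Since $y_j^m\in W$, each integer $\ord_Fy_j$ is greater than $-1$, hence nonnegative. So the center of $F$ meets $U$. Now \eqref{eq-sandwich} and \eqref{eq-F} yield
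$$
A(F)-\sigma_F(L)\leq\frac CQ+\frac{CQ^n}m.
$$
Choosing first $Q$ and then $m$ large makes the right hand side at most $\epsilon$.

By \eqref{eq-outside}, the center of $F$ then lies in $Z$. It meets $U$, so it lies in $V$. Finally, the functions $f_i$ with $i\leq\dim V$ are regular on $U$. Their weights $\beta_i$ are $0$, so every nonzero polynomial in them has order $0$ along $F$. Thus they remain algebraically independent on $\Cent_XF$, and $\dim\Cent_XF\geq\dim V$. This proves \eqref{eq-goal}.
\end{proof}

\begin{corollary}\label{cor-pseff}
Let $(X,\Delta)$ be a pair, $L$ a pseudoeffective $\R$-Cartier divisor, and $H$ an ample $\R$-divisor. There is an effective $D\sim_\Q L+H$ with $\nklt(X,\Delta+D)\subseteq\pnklt(X,\Delta,L)$. It is $\Q$-Cartier whenever $L+H$ is.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop-big} to $L+H$, and use $\sigma_E(L+H)\leq\sigma_E(L)$.
\end{proof}

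\section{Characterization of Fano type varieties}\label{sec-FT}
In this section, we prove Theorem \ref{main1} in the generality of \cite[Corollary 5.2]{CP}.

\begin{theorem}\label{thrm-FT}
For a $\Q$-factorial normal projective variety $X$, the following are equivalent:
\begin{enumerate}
\item[$(1)$] $X$ is of Fano type.
\item[$(2)$] $-K_X$ is big and $(X,N)$ is potentially klt, where $-K_X=P+N$ is the divisorial Zariski decomposition.
\item[$(3)$] $-K_X$ is big and $(X,0)$ is potentially klt.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2): Let $(X,\Delta)$ be klt with $H:=-(K_X+\Delta)$ ample. Then $-K_X=H+\Delta$ is big and $N\leq\Delta$. From $P=H+(\Delta-N)$ we get $\sigma_E(P)\leq\ord_E(\Delta-N)$ for all $E$. Hence $A_{X,N}(E)-\sigma_E(P)\geq A_{X,\Delta}(E)$, and the right hand side has a positive lower bound.

(2)$\Rightarrow$(3): Since $\sigma_E(-K_X)\leq\sigma_E(P)+\ord_EN$, we have
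$$
A_{X,0}(E)-\sigma_E(-K_X)\geq A_{X,N}(E)-\sigma_E(P).
$$

(3)$\Rightarrow$(1): As $\pnklt(X,0)=\emptyset$, Proposition \ref{prop-big} gives an effective $D\sim_\Q-K_X$ with $(X,D)$ klt. Write $-K_X\sim_\Q H+B$ with $H$ ample and $B\geq0$. For a small rational $\eta>0$, the divisor $\Delta:=(1-\eta)D+\eta B$ gives a klt pair with $-(K_X+\Delta)\sim_\Q\eta H$.
\end{proof}

\section{Rational connectedness modulo potentially non-klt locus}\label{sec-RC}
In this section, we deduce Theorem \ref{main2} by the weak positivity method of \cite{Z} and \cite{BP}. We say that $X$ is \emph{rationally connected modulo} a nonempty subset $V$ if rational curves join a general point of $X$ to one fixed irreducible component of $V$. For $V=\emptyset$, the phrase means that $X$ is rationally connected.

We need two classical results, which are also used in \cite{CP}.
\begin{enumerate}
\item[(I)] A resolution of $X$ has a rational fibration with rationally connected general fiber over a smooth projective variety $Z$ which is not uniruled (\cite[IV.5.4]{K1}, \cite[Corollary 1.4]{GHS}). If $\dim Z>0$, then $K_Z$ is pseudoeffective \cite[Corollary 0.3]{BDPP}.
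\item[(II)] Let $\pi:Y\to Z$ be a fibration of smooth projective varieties and $\Gamma$ an effective $\Q$-divisor on $Y$. Suppose that, on a general fiber $W$, the pair is lc and $\kappa((K_Y+\Gamma)|_W)\geq0$. Then $K_{Y/Z}+\Gamma$ is pseudoeffective (\cite[Theorem 4.13]{Ca}, \cite[Corollary 2.2]{BP}).
\end{enumerate}

Fix $Z$ as in (I), and an effective very ample divisor $H$ on $X$ to measure degrees. A prime divisor $E$ over $X$ is \emph{horizontal} if $\ord_E$ is trivial on $k(Z)$, and \emph{vertical} otherwise. On a smooth model which contains $E$ and maps to $Z$, a horizontal $E$ meets the general fiber. Any two points of that fiber lie on a rational curve \cite[IV.3.9]{K1}. Hence $X$ is rationally connected modulo any subset containing the center of a horizontal divisor. For the same reason, if $Z$ is a point, then $X$ is rationally connected modulo any subset.

The absence of horizontal non-klt places can be checked on the horizontal divisors of one log resolution mapping to $Z$. It is therefore preserved by small perturbations of the boundary.

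\begin{lemma}\label{lem-vertical}
Assume that $\dim Z>0$. Let $(X,\Gamma)$ be a pair with $K_X+\Gamma$ ample and with no horizontal non-klt place. If $T$ is a vertical prime divisor on $X$, then
$$
(\mult_T\Gamma)\deg T\leq\deg(K_X+\Gamma).
$$
\end{lemma}

\begin{proof}
Write $K_X+\Gamma$ as a real combination of effective Cartier divisors, and increase $\Gamma$ by raising these coefficients slightly to rational numbers. By passing to the limit, we may assume that $K_X+\Gamma$ is $\Q$-Cartier. On a log resolution $\mu:Y\to X$ which maps to $Z$, write
$$
K_Y+\Gamma_Y=\mu^*(K_X+\Gamma)+E_Y,
$$
where $\Gamma_Y$ and $E_Y$ are effective without common components. Then $E_Y$ is exceptional. Put $\Gamma':=\Gamma_Y-(\mult_T\Gamma)\mu_*^{-1}T\geq0$. On a general fiber, $(Y,\Gamma')$ is klt and $K_Y+\Gamma'$ is big. By (I) and (II), $K_Y+\Gamma'$ is pseudoeffective. Intersecting it with $(\mu^*H)^{n-1}$ gives the inequality.
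\end{proof}

\begin{theorem}\label{thrm-RC}
Let $(X,\Delta)$ be a pair with $L:=-(K_X+\Delta)$ pseudoeffective. Suppose that $X$ is not rationally connected modulo $\pnklt(X,\Delta)$. Then $L$ is not big, and $X$ is rationally connected modulo each irreducible component of $\Delta$.
\end{theorem}

\begin{proof}
By the assumption, $\dim Z>0$ and no horizontal divisor has its center in $\pnklt(X,\Delta)$.

Suppose that $L$ is big, and take $D$ as in Proposition \ref{prop-big}. Then $(X,\Delta+D)$ has no horizontal non-klt place. Let $T$ be a vertical prime divisor on $X$, for instance a zero of a nonconstant function in $k(Z)$. By bigness, some effective $B\sim_\R L$ contains $T$. Fix a small $\tau>0$. For all small $\eta>0$, Lemma \ref{lem-vertical} applies to $\Gamma=\Delta+(1-\tau)D+\tau B+\eta H$. It gives $\tau(\mult_TB)\deg T\leq\eta H^n$, which is absurd as $\eta\to0$. So $L$ is not big.

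For each $\eta>0$, Corollary \ref{cor-pseff} gives an effective $D_\eta\sim_\Q L+\eta H$ such that $(X,\Delta+D_\eta)$ has no horizontal non-klt place. If a component $T$ of $\Delta$ were vertical, Lemma \ref{lem-vertical} would give $(\mult_T\Delta)\deg T\leq\eta H^n$ for all $\eta>0$, which is again absurd. Hence every component of $\Delta$ is horizontal, and the last assertion follows.
\end{proof}

\end{document}
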